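# Exact complexes of Verma modules over E(3,6), and the irreducible characters of E(5,10)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kac and Rudakov arranged the degenerate Verma modules over $E(3,6)$ in complexes that are exact except at three places. We prove a general exactness theorem for consistently graded Lie superalgebras. For $E(3,6)$ it contains their exact complexes and replaces the remaining two by exact ones, so that no homology is left. It also applies to $E(1,6)$, $E(3,8)$ and $E(5,10)$. For $E(5,10)$ we determine the homology of the complexes, the composition factors of all Verma modules, and the characters of all their irreducible quotients.

## 1. Introduction

### Notation

Let $L=\bigoplus_{j\ge -h}\mathfrak g_j$ be a complex Lie superalgebra. We assume that $\mathfrak g_j$ is finite-dimensional of parity $j$ and that $\mathfrak g_0$ is reductive. Put $L_\pm=\bigoplus_{\pm j>0}\mathfrak g_j$ and $U=U(L_-)$. For any $\mathfrak g_0$-module $F$, let $L_+$ act by zero and set
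$$M(F)=U(L)\otimes_{U(\mathfrak g_0\oplus L_+)}F\cong U\otimes F .$$
If $F=F(\lambda)$ is finite-dimensional and irreducible, this is the *Verma module* $M(\lambda)$, with irreducible quotient $I(\lambda)$. It is *degenerate* if it is reducible. Passing to the linearly compact completion of $L$ does not change these modules.

Modules are graded by *depth*: $\mathfrak g_{-j}$ raises depth by $j$, and parity is depth mod 2. The variable $t$ records depth, both in characters and as a shift of grading. A morphism $M(\lambda)\to M(\mu)$ has *degree* $d$ if it maps $F(\lambda)$ into $U_d\otimes F(\mu)$.

### Previous results

**$E(3,6)$.** Kac and Rudakov [KR1] arranged the four series of degenerate Verma modules in doubly infinite complexes. They proved that all but two of these are exact, and that the remaining two have three nonzero homology groups in total. With the classification of singular vectors [KR2], this describes the irreducible modules.

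**$E(3,8)$ and $E(1,6)$.** The same method was applied to $E(3,8)$ in [KR3], and the singular vectors were classified in [CCK3]. For $E(1,6)$ the complexes were found in [BKL]. Bagnoli [Ba] computed the homology in two of their three quadrants.

**$E(5,10)$.** After work in [KR3], [R] and [CC], Cantarini, Caselli and Kac [CCK1] classified all morphisms of Verma modules and arranged them in complexes.

The arXiv version of [KR3] asserts that the kernels of the degree one maps are irreducible maximal submodules. Near the boundary of the three series this is incompatible with the singular vectors found later. Theorem 4 below gives the correct statement.

In the dual language of pure spinors, Cederwall [Ce] found the adjoint module in the cohomology of the complex called $\mathcal A_0$ below; see also [CJPS]. Our treatment of the cases $m=0,1$ is close to his computation. I know of no earlier determination of the homology of all the complexes, of the composition factors, or of the irreducible characters.

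The existence of such complexes for all the exceptional algebras is called "remarkable, and still unexplained" in [CCK2]. Theorem 1 explains it for the four algebras with a consistent grading. We do not treat $E(4,4)$.

### The general theorem

Assume that $\mathfrak g_{-1}$ is irreducible and that its highest weight vector $Q$ satisfies $[Q,Q]=0$. Let $G$ be the simply connected group of $[\mathfrak g_0,\mathfrak g_0]$, and let $X=G\cdot[Q]\subset\mathbb P(\mathfrak g_{-1})$.

A *homogeneous bundle* $\mathcal F$ is a nonzero $G$-equivariant vector bundle on $X$ on which the centre of $\mathfrak g_0$ acts by a character. Its sections over any open set form a $\mathfrak g_0$-module.

Let $d_i$ be a basis of $\mathfrak g_{-1}$. Regard the dual basis $\theta_i$ as sections of $\mathcal O(1)$, and put
$$\nabla(u\otimes s)=\sum_i ud_i\otimes\theta_is .$$

For $e\in\mathfrak g_1$ we have $2[[e,Q],Q]=[e,[Q,Q]]=0$, so $[e,Q]$ acts on the fibre $\mathcal F_Q$. We call $\mathcal F$

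* *admissible* if each $[e,Q]$ acts on $\mathcal F_Q$ as the scalar $\tau(e)=\operatorname{tr}_{\mathfrak g_{-1}}\big(d\mapsto[[e,d],Q]\big)$;
* *monotone* if $H^j(\mathcal F(n))\neq0$, $H^{j'}(\mathcal F(n'))\ne0$ and $n\le n'$ together imply $n+j\le n'+j'$.

Each twist of a monotone bundle has at most one nonzero cohomology group.

**Theorem 1.** *Let $\mathcal F$ be admissible and monotone. There is a doubly infinite exact complex $T(\mathcal F)$ of $L$-modules, with a decreasing filtration by subcomplexes $T_{\ge n}$, such that*
$$T_{\ge n}/T_{\ge n+1}=M\big(H^j(X,\mathcal F(n))\big),\quad\text{placed in degree }n+j .$$
*Between consecutive quotients with the same $j$, the differential induces $\pm\nabla$.*

The construction is modelled on the Tate resolutions of Eisenbud, Fløystad and Schreyer [EFS], with $U$ in place of an exterior algebra. The use of a square-zero odd vector is in the spirit of Penkov's odd reflections [P] and of the pure spinor formalism.

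### E(3,6) without exceptions

In the notation of [KR1], the degenerate Verma modules are
$$M_A(p,r)=M(p,0;r;\tfrac23p-r),\qquad M_B(p,r)=M(p,0;r;\tfrac23p+r+2),$$
$$M_C(q,r)=M(0,q;r;-\tfrac23q-r-2),\qquad M_D(q,r)=M(0,q;r;r-\tfrac23q).$$

**Theorem 2.** *For $E(3,6)$ there are exact complexes $T(\mathcal O(0,k))$, $k\in\mathbb Z$, which together involve all degenerate Verma modules. For $k\ne0,1$ they are the exact complexes of Kac and Rudakov. For $k=0,1$ they are*
$$\cdots\to M_A(2,3)\to M_A(1,2)\to P_0\to M_D(1,1)\to M_D(2,2)\to\cdots,$$
$$\cdots\to M_A(2,2)\to M_A(1,1)\to P_1\to M_D(1,2)\to M_D(2,3)\to\cdots,$$
*where $P_k$ is a non-split extension*
$$0\to M_D(0,k)\to P_k\to M_A(0,1-k)\to0 .$$

Section 3 also gives the corresponding exact complexes for $E(3,8)$ and $E(1,6)$, including the quadrant not covered in [Ba].

### E(5,10)

Here $\mathfrak g_0=\mathfrak{sl}(V)$ with $V=\langle x_1,\dots,x_5\rangle=F(1,0,0,0)$. Also $\mathfrak g_{-1}=\Lambda^2V$ and $\mathfrak g_{-2}=V^*$. We use the following result.

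**Classification [CCK1].** *Up to scalars, the nonzero morphisms of positive degree between Verma modules are those in the table, with $m,n\ge0$, together with the composites $\beta\alpha$, $\gamma\beta$, $\gamma\alpha$, $\gamma\beta\alpha$, $\gamma\delta$, $\delta'\alpha$ wherever they are defined.*

| morphism | degree |
|---|---|
| $\alpha:M(m,n+1,0,0)\to M(m,n,0,0)$ | 1 |
| $\beta:M(m+1,0,0,n)\to M(m,0,0,n+1)$ | 1 |
| $\gamma:M(0,0,n,m)\to M(0,0,n+1,m)$ | 1 |
| $\delta:M(m+3,0,0,0)\to M(m,0,0,0)$ | 4 |
| $\delta':M(0,0,0,m)\to M(0,0,0,m+3)$ | 4 |
| $\zeta:M(2,0,0,0)\to M(0,0,0,2)$ | 7 |
| $\eta:M(1,0,0,0)\to M(0,0,0,1)$ | 11 |

Let $\mathcal A_m=(M(m,\bullet,0,0),\alpha)$ and $\mathcal C_m=(M(0,0,\bullet,m),\gamma)$. Write $\mathbf 1$ for the trivial module and $\mathfrak a=I(1,0,0,0)$. The graded dual of $L$ is irreducible because $L$ is simple, and its lowest component is $V$. So $\mathfrak a$ is the coadjoint module.

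**Theorem 3.** (a) *For $m\ge3$ the complex*
$$\mathcal A_m\xrightarrow{\delta}M(m-3,0,0,0)\xrightarrow{\beta}\cdots\xrightarrow{\beta}M(0,0,0,m-3)\xrightarrow{\delta'}\mathcal C_m$$
*is exact. So is $\mathcal A_2\xrightarrow{\zeta}\mathcal C_2$.*

(b) *For $m=0,1$ the nonzero homology is as follows. Depth is measured from the generators of the indicated term, and $\tilde{\mathfrak a}$ is a non-split extension $0\to t^2\mathbf 1\to\tilde{\mathfrak a}\to\mathfrak a\to0$.*

| complex | homology |
|---|---|
| $\mathcal A_0$ | $\mathbf 1$ at $M(0,0,0,0)$, and $t^2\mathfrak a$ at $M(0,1,0,0)$ |
| $\mathcal C_0$ | $t^9\mathfrak a$ at $M(0,0,1,0)$, and $t^7\mathbf 1$ at $M(0,0,2,0)$ |
| $\mathcal A_1$ | $\tilde{\mathfrak a}$ at $M(1,0,0,0)$, and $t^4\mathfrak a$ at $M(1,1,0,0)$ |
| $\mathcal C_1$ | $t^{11}\mathfrak a$ at $M(0,0,0,1)$, and $t^7\tilde{\mathfrak a}$ at $M(0,0,1,1)$ |

Write $[\lambda]$ for the class of $I(\lambda)$, generated in depth 0, in the graded Grothendieck group.

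**Theorem 4.** *The composition factors of a degenerate $M(\lambda)$ are $[\lambda]$ and the following.*

| $\lambda$ | factors |
|---|---|
| $(m,n,0,0)$ | $t[m,n+1,0,0]$; also $t^{4-n}[m+3,0,0,0]$ if $n\le1$ |
| $(a,0,0,b)$, $b\ge1$ | $t[a+1,0,0,b-1]$; also $t^2[a+1,1,0,0]$ if $b=1$; also $t^{4-a}[0,0,0,a+b-3]$ if $a\le1$ and $a+b\ge3$ |
| $(0,0,n,m)$, $n\ge1$ | $t[0,0,n-1,m]$; also $t^2[1,0,0,m-1]$ if $n=1$ and $m\ge1$ |

*Exactly eleven modules have further factors:*

| $\lambda$ | further factors |
|---|---|
| $(1,0,0,0)$ | $t^2\mathbf 1+t^{10}\mathfrak a$ |
| $(0,1,0,0)$ | $t^2\mathfrak a$ |
| $(1,1,0,0)$ | $(t^4+t^9)\mathfrak a$ |
| $(0,0,0,1)$ | $t^3\mathbf 1+t^{11}\mathfrak a$ |
| $(0,0,0,2)$ | $t^7[2,0,0,0]$ |
| $(1,0,0,1)$ | $t^6[2,0,0,0]$ |
| $(0,0,0,3)$ | $t^5[0,1,0,0]$ |
| $(1,0,0,2)$ | $t^4[0,1,0,0]$ |
| $(0,0,1,0)$ | $t^2[0,1,0,0]+t^5[3,0,0,0]+t^9\mathfrak a$ |
| $(0,0,2,0)$ | $t^7\mathbf 1$ |
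| $(0,0,1,1)$ | $t^3[1,1,0,0]+(t^4+t^9)\mathbf 1+t^7\mathfrak a$ |

Let $\varepsilon_i$ be the weight of $x_i$. For any integral weight $\mu$, dominant or not, let $\chi(\mu)$ be given by Weyl's character formula. For $\lambda$ in the three rows of the first table of Theorem 4, put $\sigma=\varepsilon_1+\varepsilon_2$, $\varepsilon_1+\varepsilon_5$, $\varepsilon_4+\varepsilon_5$ respectively. Define
$$\mathsf E(\lambda)=\frac{\prod_{i<j}(1+te^{\varepsilon_i+\varepsilon_j})}{\prod_i(1-t^2e^{-\varepsilon_i})}\ \sum_{k\ge0}(-t)^k\chi(\lambda+k\sigma).$$
The first factor is $\operatorname{ch}U$.

**Theorem 5.** *For degenerate $M(\lambda)$ we have $\operatorname{ch}I(\lambda)=\mathsf E(\lambda)$, except in the following cases.*

* $\operatorname{ch}\mathbf 1=1$ *and* $\operatorname{ch}\mathfrak a=\sum_{k\ge0}t^{2k}\big(\chi(1,0,0,k)+t\chi(0,0,1,k)\big)$.
* $\operatorname{ch}I(0,0,1,0)=\mathsf E(0,0,1,0)-t^6$.
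* $\operatorname{ch}I(m,1,0,0)=\mathsf E(m,1,0,0)-t^3\mathsf E(m+3,0,0,0)-c_m\operatorname{ch}\mathfrak a$, *where* $c_0=t^2$, $c_1=t^4+t^9$, *and* $c_m=0$ *for* $m\ge2$.
* $\operatorname{ch}I(1,0,0,b)=\mathsf E(1,0,0,b)-R_b$, *where* $R_1=t^6\mathsf E(2,0,0,0)$, $R_2=t^3+t^4\operatorname{ch}I(0,1,0,0)$, *and* $R_b=t^3\mathsf E(0,0,0,b-2)$ *for* $b\ge3$.

## 2. Proof of Theorem 1

**Lemma 2.1.** *If $\mathcal F$ is admissible, then*
$$\nabla:M\big(\Gamma(O,\mathcal F(n))\big)\to M\big(\Gamma(O,\mathcal F(n+1))\big)$$
*is $L$-linear for every open $O\subset X$ and every $n$. Conversely, $\mathcal F$ is admissible if this map is $L$-linear for $O=X$ and one $n$ such that $\mathcal F(n)$ is globally generated.*

*Proof.* The map $s\mapsto\sum d_i\otimes\theta_is$ is $\mathfrak g_0$-linear because $\sum d_i\otimes\theta_i$ is invariant. By Frobenius reciprocity, $\nabla$ is $L$-linear exactly when $L_+$ kills the image of this map. For $\mathfrak g_j$ with $j\ge2$ this holds for degree reasons.

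An element $e\in\mathfrak g_1$ sends $\sum d_i\otimes\theta_is$ to $1\otimes\Phi(e,s)$, where
$$\Phi(e,s)=\sum_i[e,d_i]\cdot(\theta_is)=\Big(\sum_i[e,d_i]\cdot\theta_i\Big)s+\sum_i\theta_i\,\big([e,d_i]\cdot s\big).$$
Evaluate at $[Q]$, using the vector $Q$ to trivialize the fibre of $\mathcal O(1)$. The first sum in parentheses has value $-\sum\theta_i([[e,d_i],Q])=-\tau(e)$. Since $\sum\theta_i(Q)d_i=Q$, we get
$$\Phi(e,s)(Q)=\big([e,Q]-\tau(e)\big)\,s(Q).$$
The element $[e,Q]$ kills $Q$, so its action on $\mathcal F(n)_Q$ is its action on $\mathcal F_Q$. This proves the converse.

If $\mathcal F$ is admissible, then $\Phi(e,s)$ vanishes at $[Q]$ for all $e$ and all germs $s$. As $\Phi$ is $G$-equivariant and $G$ is transitive on $X$, it vanishes everywhere. ∎

Let $X_i\subset X$ be the affine open set $\theta_i\ne0$.

**Lemma 2.2.** *If $O$ is an affine open subset of some $X_i$, then $\big(M(\Gamma(O,\mathcal F(n))),\nabla\big)_{n\in\mathbb Z}$ is an exact complex.*

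*Proof.* Say $O\subset X_1$, and let $A=\Gamma(O,\mathcal O)$. Trivialize $\mathcal O(1)$ by $\theta_1$. Every term becomes $(U\otimes A)\otimes_A\Gamma(O,\mathcal F)$, and $\nabla$ becomes right multiplication on $U\otimes A$ by
$$q=d_1+\sum_{i>1}(\theta_i/\theta_1)d_i .$$
At each point of $O$, the element $q$ is a multiple of a $G$-translate of $Q$. Hence $q^2=\frac12[q,q]=0$.

Extend $d_i$ to a homogeneous basis of $L_-$. Replacing $d_1$ by $q$ gives an $A$-basis of $L_-\otimes A$; order it with $q$ last. By the Poincaré–Birkhoff–Witt theorem, $U\otimes A=B\oplus Bq$, where $B$ is spanned by the ordered monomials not involving $q$. Right multiplication by $q$ maps $B$ isomorphically onto $Bq$ and kills $Bq$. So the complex is split exact over $A$, and it stays exact after tensoring. ∎

Let $\mathcal F$ be admissible. Let $\check C^\bullet$ denote the alternating Čech complex of the cover $\{X_i\}$. By the two lemmas,
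$$K^{n,j}=M\big(\check C^j(\mathcal F(n))\big)$$
is a double complex of $L$-modules with finitely many nonzero rows, all exact. Hence **its total complex $K$ is acyclic**.

The functor $M$ is exact, so column $n$ has cohomology $M(H^j(\mathcal F(n)))$ in total degree $n+j$. We put the generators of column $n$ in depth $-n$, so that all differentials preserve depth. Let $K_{\ge n}$ be the subcomplex formed by the columns with index at least $n$.

*Proof of Theorem 1.* Let $\nu_d$ be the least $n$ for which column $n$ has nonzero cohomology in some total degree $\ge d$. It exists because $H^0(\mathcal F(n))\ne0$ for large $n$ and $H^j=0$ for $j>\dim X$. By monotonicity, a column with nonzero cohomology in total degree $d$ satisfies $\nu_d\le n<\nu_{d+1}$.

Put $W_d=K_{\ge\nu_d}$. Then $W_d/W_{d+1}$ has cohomology only in degree $d$. Call this cohomology $T^d$.

Each total degree meets only finitely many columns. Therefore $H^i(W_d)=0$ for $i<d$, and $H^i(K/W_d)=0$ for $i\ge d$. Since $K$ is acyclic, $H^i(W_d)\cong H^{i-1}(K/W_d)$. So $W_d$ has cohomology only in degree $d$, and the long exact sequence of $W_{d+1}\subset W_d$ reduces to
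$$0\to H^d(W_d)\to T^d\to H^{d+1}(W_{d+1})\to0 .$$
Splicing these sequences gives the exact complex $T(\mathcal F)$. Its differential is the connecting map of the triple $W_{d+2}\subset W_{d+1}\subset W_d$.

Define $T_{\ge n}$ in the same way, by connecting maps, from the filtration $W_d\cap K_{\ge n}$ of $K_{\ge n}$. All columns of $W_d/W_{d+1}$ have cohomology only in degree $d$. Hence $T_{\ge n}$ embeds in $T(\mathcal F)$, and $T_{\ge n}/T_{\ge n+1}$ is the cohomology of column $n$. The connecting map between adjacent columns is induced by the horizontal differential $\pm\nabla$. ∎

We record two consequences.

First, $T^{d-1}$ lies in greater depth than the generators of $T^d$, so it cannot map onto a nonzero $T^d$. By exactness, *the differential out of a nonzero term is nonzero*. A differential between Verma terms coming from twists $n<n'$ has degree $n'-n$.

Second, suppose $T^d=M(H^j(\mathcal F(n)))$, and let $J$ be its image in $T^{d+1}$, regraded so that it is generated in depth 0. The resolution $\cdots\to T^{d-1}\to T^d\to J\to0$ gives
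$$\operatorname{ch}J=(-1)^j\operatorname{ch}U\cdot\sum_{k\ge0}(-t)^k\chi\big(X,\mathcal F(n-k)\big),\tag{1}$$
where $\chi(X,\cdot)$ is the equivariant Euler characteristic.

We also need the following standard observation.

**Lemma 2.3.** *Suppose $\varphi:M(\lambda)\to M(\mu)$ is nonzero and has the largest degree among nonzero morphisms from Verma modules to $M(\mu)$. Then $\operatorname{Im}\varphi\cong I(\lambda)$.*

*Proof.* Let $N\subset\operatorname{Im}\varphi$ be a nonzero graded submodule. Its lowest component is killed by $L_+$, so it has depth at most $\deg\varphi$. It therefore equals $\varphi(F(\lambda))$, which generates $\operatorname{Im}\varphi$. ∎

## 3. E(3,6), E(3,8) and E(1,6)

We use two facts about $E(3,6)$.

* The operator $\sum d_i^\pm\otimes\partial_i\partial_\pm$ is a morphism $M_D(q,r)\to M_D(q+1,r+1)$ [KR1, Proposition 2.2].
* Every degenerate Verma module has a unique nontrivial singular vector up to a scalar, except $M_D(1,1)$, which has two, of degrees 1 and 2. This is [KR1, Theorem 2.10], proved in [KR2].

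Only the first is needed for exactness.

*Proof of Theorem 2.* Here $Q=d_1^+$, $X=\mathbb P^2\times\mathbb P^1$ and $\mathcal O(1)=\mathcal O(1,1)$. Let the central element $Y$ act on $\mathcal O(a,b)$ by $b-\frac23a$. By the Künneth formula, the nonzero modules $M(H^j(\mathcal O(a,b)))$ are:

| $j$ | range | module |
|---|---|---|
| 0 | $a\ge0,\ b\ge0$ | $M_D(a,b)$ |
| 1 | $a\ge0,\ b\le-2$ | $M_C(a,-b-2)$ |
| 2 | $a\le-3,\ b\ge0$ | $M_B(-a-3,b)$ |
| 3 | $a\le-3,\ b\le-2$ | $M_A(-a-3,-b-2)$ |

On $H^0$, our $\nabla$ is the operator in the first fact. By Lemma 2.1, every $\mathcal O(a,b)$ is admissible.

Take $\mathcal F=\mathcal O(0,k)$, so that $\mathcal F(n)=\mathcal O(n,n+k)$. Its cohomology vanishes exactly for $n\in\{-2,-1\}$ and for $n=-k-1$. As $n$ increases, $j$ drops by 2 across the first gap and by 1 across the second.

Suppose $k\ne0,1$. The gaps are then disjoint, so $n+j$ increases by exactly 1 from each nonzero column to the next. Theorem 1 gives an exact complex of Verma modules. Its maps have degree 1, apart from one map of degree 2 and one of degree 3. When $k=-1$ or $2$ the gaps are adjacent, and there is instead one map of degree 4. All the maps are nonzero, so by the second fact they agree up to scalars with those of [KR1].

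Suppose $k=0$ or $1$. Then $j=3$ for $n\le-3$ and $j=0$ for $n\ge0$. The bundle is still monotone, and the columns $n=-3$ and $n=0$ both contribute to degree 0. Theorem 1 gives the stated exact complexes, with $P_k=T^0$.

If $P_k$ split, the differential would restrict to a morphism $M_A(0,1-k)\to M_D(1,k+1)$ of degree 4. This is zero by the second fact. By exactness, the summand $M_A(0,1-k)$ would then lie in the image of $T^{-1}$. But it is generated in depth 3, whereas $T^{-1}$ lies in depth at least 4. So $P_k$ does not split. ∎

By Lemma 2.3, every differential between two Verma terms has irreducible image. Formula (1) gives its full $\mathfrak g_0$-character, in all four series.

**$E(3,8)$.** Again $X=\mathbb P^2\times\mathbb P^1$. In the normalization of [CCK3], let $Y$ act on $\mathcal O(a,b)$ by $4a-3b+6$. The table above then gives the four series of [CCK3, §2]. The same operator $\nabla$ is $L$-linear on the series $D$ ([KR3], [CCK3, §2]). So Theorem 1 gives exact complexes of the same shape for all $k\in\mathbb Z$.

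**$E(1,6)$.** Here $\mathfrak g_0=\mathfrak{sl}_4\oplus\mathbb C$ and $X=\mathrm{Gr}(2,4)$, with tautological subbundle $\mathcal S$. By [BKL], for a suitable labelling and suitable central characters, there are nonzero degree one morphisms $M(0,n,m)\to M(0,n+1,m)$. They are multiples of $\nabla$, because a Cartan product has multiplicity one. Thus $\mathrm{Sym}^m\mathcal S^*$, with the corresponding central character, is admissible.

By Bott's theorem [Bo], its $n$-th twist has only the following cohomology:

* $H^0=F(0,n,m)$ for $n\ge0$;
* $H^2=F(-n-3,0,m+n+1)$ for $-m-1\le n\le-3$;
* $H^4=F(m,-m-n-4,0)$ for $n\le-m-4$.

These are the three quadrants. The bundle is monotone, so Theorem 1 gives an exact complex for every $m\ge0$. All terms are Verma modules, except for one extension of two Verma modules when $m=0$.

## 4. Proof of Theorem 3

Now $L=E(5,10)$. Its even part consists of the divergence-free vector fields, identified with closed 4-forms. Its odd part consists of the closed 2-forms, and the bracket of two odd elements is their wedge product.

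We have $Q=dx_1\wedge dx_2$ and $X=\mathrm{Gr}(2,V)$. Let $\mathcal S$ be the tautological subbundle and put $\mathcal F_m=\mathrm{Sym}^m\mathcal S^*$.

The equivariant map $\mathfrak g_1\to\mathfrak g_{-1}^*$, $e\mapsto\sum[e,d_i]\cdot\theta_i$, is zero because $\mathfrak g_1=F(1,1,0,0)$. Hence $\tau=0$. The vector field $[e,Q]=e\wedge dx_1\wedge dx_2$ involves only $\partial_3,\partial_4,\partial_5$, so it kills $\mathcal S_Q=\langle x_1,x_2\rangle$. Thus $\mathcal F_m$ is admissible.

Apply Bott's theorem to the weight $\mu_n=-n\varepsilon_4-(m+n)\varepsilon_5$, for which $\mu_n+\rho=(4,3,2,1-n,-m-n)$. The nonzero cohomology of $\mathcal F_m(n)$ is
$$\begin{aligned}
H^0&=F(0,0,n,m) && (n\ge0),\\
H^3&=F(-n-4,0,0,m+n+1) && (-m-1\le n\le-4),\\
H^6&=F(m,-m-n-5,0,0) && (n\le-m-5).
\end{aligned}\tag{2}$$

### Part (a)

The total degrees $n+j$ in (2) fill the intervals $[0,\infty)$, $[2-m,-1]$ and $(-\infty,1-m]$. For $m\ge2$ these partition $\mathbb Z$, and $\mathcal F_m$ is monotone. So $T_m:=T(\mathcal F_m)$ is an exact complex with the stated terms. Its maps are nonzero, and the classification identifies them. This proves (a).

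The argument also constructs the morphisms of degrees 4 and 7 without computing any singular vector.

### Part (b)

Let $m\in\{0,1\}$, so that there is no $H^3$. The maps induced by $\nabla$ between nonzero terms are nonzero on $H^0$, and by Serre duality also on $H^6$. So $K_{\ge0}$ has the cohomology of $\mathcal C_m$, and $K/K_{\ge0}$ has that of $\mathcal A_m$. Since $K$ is acyclic, we obtain isomorphisms of graded $L$-modules
$$H_i(\mathcal A_m)\cong H^{2-m-i}(\mathcal C_m).\tag{3}$$
Until the end of this section, $M(0,0,n,m)$ is generated in depth $-n$ and $M(m,i,0,0)$ in depth $m+5+i$.

**Step 1: two free resolutions.** Let $S=\mathrm{Sym}(\Lambda^2V^*)=\mathbb C[p_{ij}]$ and $N_m=\bigoplus_nH^0(\mathcal F_m(n))$. We claim that the nonzero groups $\mathrm{Tor}_i^S(N_m,\mathbb C)_j$ are:

| | $i=0$ | $i=1$ | $i=2$ | $i=3$ |
|---|---|---|---|---|
| $m=0$ | $\mathbb C$, $j=0$ | $\Lambda^4V^*$, $j=2$ | $V^*$, $j=3$ | $\mathbb C$, $j=5$ |
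| $m=1$ | $V^*$, $j=0$ | $\Lambda^3V^*$, $j=1$ | $\Lambda^2V^*$, $j=3$ | $\Lambda^4V^*$, $j=4$ |

The module $N_m$ is generated in degree 0, since its components are irreducible and multiplication is nonzero. There is no intermediate cohomology, so $N_m$ is Cohen–Macaulay of codimension 3.

We have $\mathcal F_m^*\otimes\omega_X\cong\mathcal F_m(-m-5)$, and hence $\mathrm{Ext}^3_S(N_m,S(-10))\cong N_m(-m-5)$. The minimal resolution is therefore self-dual:
$$(\mathrm{Tor}_i)_j^*\cong(\mathrm{Tor}_{3-i})_{5-m-j}.$$

For $m=0$ the claim follows, because the five Plücker quadrics generate the ideal of $X$.

For $m=1$, let $e_i$ be the basis of $V^*$ dual to $x_i$. By Pieri's rule, the linear relations form a copy of $\Lambda^3V^*$, spanned by
$$r_{ijk}=p_{jk}e_i-p_{ik}e_j+p_{ij}e_k .$$
By self-duality it remains to show $(\mathrm{Tor}_2)_2=0$. This says that the multiplication map $\Lambda^2V^*\otimes\Lambda^3V^*\to S_2\otimes V^*$ is injective.

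The source has three non-isomorphic irreducible summands, generated by
$$p_{12}\otimes r_{123},\qquad p_{12}\otimes r_{134}-p_{13}\otimes r_{124}+p_{14}\otimes r_{123},\qquad\sum_{i<j,\ k<l<s}\mathrm{sgn}(ijkls)\,p_{ij}\otimes r_{kls}.$$
The coefficients of $e_1$ in their images are
$$p_{12}p_{23},\qquad p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23},\qquad2(p_{23}p_{45}-p_{24}p_{35}+p_{25}p_{34}).$$
All three are nonzero in $S$, which proves the claim.

**Step 2: minimal models.** Let $Z=\mathrm{Sym}(\mathfrak g_{-2})$, a central subalgebra of $U$. Then $\mathcal C_m$ is a complex of finitely generated graded free $Z$-modules. Such a complex is the direct sum of a contractible complex and a minimal complex, whose terms are $Z\otimes H^n(\mathbb C\otimes_Z\mathcal C_m)$. The splitting can be chosen equivariantly, since $\mathfrak g_0$ is semisimple.

Now $\mathbb C\otimes_Z\mathcal C_m=\Lambda(\mathfrak g_{-1})\otimes N_m$. Under $\Lambda^{10-i}\mathfrak g_{-1}\cong\Lambda^i\mathfrak g_{-1}^*$, this is the Koszul complex of $N_m$. The group $(\mathrm{Tor}_i)_j$ appears in position $j-i$ and depth $10-j$.

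Put $Z_i=Z\otimes\Lambda^iV^*$, generated in depth $2i$. Let $\kappa:Z_i\to Z_{i-1}$ be the Koszul differential, and let $B_i=\kappa(Z_i)$. For $i\ge1$, $B_i$ is the graded dual of the space of closed $i$-forms. Therefore
$$\operatorname{ch}\mathfrak a=t^{-8}\operatorname{ch}B_4+t^{-3}\operatorname{ch}B_2 .\tag{4}$$

Each minimal complex splits according to the parity of depth. By Step 1 the pieces are:

* for $m=0$: $Z_5\to Z_4$ in positions $0,1$, and $t^5Z_1\to t^5Z_0$ in positions $1,2$;
* for $m=1$: $t^3Z_3\to t^3Z_2$ and $t^8Z_1\to t^{-2}Z_4$, both in positions $0,1$.

By Pieri's rule, each of these equivariant maps is unique up to a scalar. The first three are multiples of $\kappa$. The last is a multiple of
$$t^8Z_1\xrightarrow{\kappa}t^8Z_0\cong t^{-2}Z_5\xrightarrow{\kappa}t^{-2}Z_4 .$$

All four scalars are nonzero. If a map starting in position 0 vanished, the submodule $H^0(\mathcal C_m)\subset M(0,0,0,m)$ would have lowest depth 9 or 10. This would give a morphism of degree 9 or 10, contrary to the classification. For the remaining map, (3) shows that its cokernel is $H_0(\mathcal A_0)=U/U\mathfrak g_{-1}$, which is one-dimensional.

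**Step 3: the homology.** Exactness of the Koszul complex and (4) now give
$$\operatorname{ch}H^1(\mathcal C_0)=t^8\operatorname{ch}\mathfrak a,\qquad\operatorname{ch}H^2(\mathcal C_0)=t^5,$$
$$\operatorname{ch}H^0(\mathcal C_1)=t^{11}\operatorname{ch}\mathfrak a,\qquad\operatorname{ch}H^1(\mathcal C_1)=t^6\operatorname{ch}\mathfrak a+t^8 .$$
All other cohomology vanishes.

A graded module whose lowest component is $V$, in depth $s$, has $t^s\mathfrak a$ as a subquotient. Comparing characters gives $H^1(\mathcal C_0)\cong t^8\mathfrak a$ and $H^0(\mathcal C_1)\cong t^{11}\mathfrak a$.

By (3), $H^1(\mathcal C_1)$ is a quotient of $M(1,0,0,0)$. It therefore has a unique irreducible quotient, and so is a non-split extension of $t^6\mathfrak a$ by $t^8\mathbf 1$.

Applying (3) and renormalizing depths gives the table in (b). ∎

## 5. Proof of Theorem 4

By Lemma 2.3 and the classification, the following maps have irreducible image:

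* $\alpha$ into $M(m,n,0,0)$ for $n\ge1$;
* $\beta$ into $M(a,0,0,b)$ for $a\ge1$, $b\ge2$;
* $\gamma$ into $M(0,0,n,m)$ for $n\ge2$;
* $\beta\alpha$ into $M(a,0,0,1)$ for $a\ge1$;
* $\gamma\beta$ into $M(0,0,1,m)$ for $m\ge2$;
* $\delta'$ into $M(0,0,0,m)$ for $m\ge4$;
* all the maps $\delta$, $\zeta$, $\delta'\alpha$ and $\gamma\beta\alpha$.

For a map $\varphi$ out of $M(\lambda)$, write $\varphi\langle\lambda\rangle$ for the class of its image, graded as a quotient of $M(\lambda)$. A term of a complex is made up of the outgoing image, the homology and the incoming image. By Theorem 3, it therefore suffices to find the images not listed above.

**Step 1: the first series.** In $M(m,0,0,0)$, the cokernel of $\alpha$ has class $[m,0,0,0]$ if $m\ne1$, and class $\mathfrak a+t^2\mathbf 1$ if $m=1$. For $m\le1$ this is Theorem 3(b). For $m\ge2$, exactness of $T_m$ identifies the cokernel with the image of the outgoing $\zeta$ or $\delta$.

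The incoming $\delta$ has irreducible image $t^4[m+3,0,0,0]$. This is not a factor of the cokernel, so $\operatorname{Im}\delta\subset\operatorname{Im}\alpha$.

By exactness of $T_{m+3}$, $\operatorname{Im}\delta$ is the kernel of $\beta$ if $m\ge1$, and of $\delta'$ if $m=0$. So $\operatorname{Im}\alpha/\operatorname{Im}\delta$ is isomorphic to $\operatorname{Im}\beta\alpha$ or $\operatorname{Im}\delta'\alpha$. This is irreducible unless $m=1$. Hence
$$\alpha\langle m,1,0,0\rangle=[m,1,0,0]+t^3[m+3,0,0,0]\qquad(m\ne1).$$

For $m=1$, consider $\operatorname{Im}\beta\alpha\subset\operatorname{Im}\beta\subset M(0,0,0,1)$. The top quotient is $[0,0,0,1]$, by exactness of $T_4$. The middle quotient is the shifted cokernel of $\alpha$, with class $t\mathfrak a+t^3\mathbf 1$.

By Theorem 3(b), $\ker\gamma=t^{11}\mathfrak a$. This graded module is not among the factors just listed, so it lies in $\operatorname{Im}\beta\alpha$. The quotient of $\operatorname{Im}\beta\alpha$ by it is the irreducible module $\operatorname{Im}\gamma\beta\alpha$. Thus
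$$M(0,0,0,1)=[0,0,0,1]+t\mathfrak a+t^3\mathbf 1+t^2[1,1,0,0]+t^{11}\mathfrak a,$$
$$\alpha\langle1,1,0,0\rangle=[1,1,0,0]+t^3[4,0,0,0]+t^9\mathfrak a .$$
With the homology of $\mathcal A_m$, this gives all the modules $M(m,n,0,0)$.

**Step 2: the second series.** Let $m\ge2$. By exactness of $T_m$ and Step 1, the kernel of $\gamma$ on $M(0,0,0,m)$ has class
$$k_2=t^7[2,0,0,0],\qquad k_3=t^4\mathbf 1+t^5[0,1,0,0],\qquad k_m=t^4[0,0,0,m-3]\quad(m\ge4).$$

By exactness of $T_{m+3}$, the cokernel of $\beta$ in $M(0,0,0,m)$ is the irreducible image of the outgoing $\delta'$. So $\operatorname{Im}\beta$ is the unique maximal graded submodule, and it contains $\ker\gamma$. The quotient $\operatorname{Im}\beta/\ker\gamma\cong\operatorname{Im}\gamma\beta$ is irreducible. Hence
$$M(0,0,0,m)=[0,0,0,m]+t[1,0,0,m-1]+k_m,$$
$$\beta\langle1,0,0,b\rangle=[1,0,0,b]+t^{-1}k_{b+1}\qquad(b\ge1).\tag{5}$$

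For $a\ge2$, Step 1 gives $\beta\langle a,0,0,0\rangle=[a,0,0,0]+t[a,1,0,0]$. For $a\ge2$ and $b\ge1$ we have $\beta\langle a,0,0,b\rangle=[a,0,0,b]$. The rest of the series follows from exactness of $T_{a+b+3}$:
$$M(a,0,0,b)=\beta\langle a,0,0,b\rangle+t\,\beta\langle a+1,0,0,b-1\rangle\qquad(a,b\ge1).$$

**Step 3: the third series.** Subtracting $\ker\gamma$ from $M(0,0,0,m)$ gives
$$\gamma\langle0,0,0,m\rangle=\begin{cases}\mathbf 1+t[0,1,0,0]+t^4[3,0,0,0],&m=0,\\ [0,0,0,1]+t\mathfrak a+t^2[1,1,0,0]+t^3\mathbf 1,&m=1,\\ [0,0,0,m]+t[1,0,0,m-1],&m\ge2.\end{cases}$$
For $n\ge1$ we have $\gamma\langle0,0,n,m\rangle=[0,0,n,m]$. So $M(0,0,n,m)$ is the sum of $[0,0,n,m]$, of $t\,\gamma\langle0,0,n-1,m\rangle$, and of the homology given by Theorem 3. This completes both tables. ∎

## 6. Proof of Theorem 5, and ranks

The formula for $\mathfrak a$ follows from $\mathfrak g_{2k-2}=F(k,0,0,1)$ and $\mathfrak g_{2k-1}=F(k,1,0,0)$.

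Suppose $F(\lambda)=H^j(\mathcal F_m(n))$ in (2). Then $\lambda+\rho=w(\mu_n+\rho)$ for a Weyl group element $w$ of length $j$. Since $\mu_{n-k}=\mu_n+k(\varepsilon_4+\varepsilon_5)$, Bott's theorem gives
$$(-1)^j\chi\big(X,\mathcal F_m(n-k)\big)=\chi\big(\lambda+k\,w(\varepsilon_4+\varepsilon_5)\big).$$
For $j=6,3,0$, the weight $w(\varepsilon_4+\varepsilon_5)$ is $\varepsilon_1+\varepsilon_2$, $\varepsilon_1+\varepsilon_5$, $\varepsilon_4+\varepsilon_5$ respectively. We realize the three rows of Theorem 4 with $j=6,3,0$ respectively. The right side of (1) is then $\mathsf E(\lambda)$.

**The case $m\ge2$.** By (1), $\mathsf E(\lambda)$ is the character of the image of the map out of $M(\lambda)$ in $T_m$. By Section 5 this image is irreducible unless $\lambda=(m,1,0,0)$ or $(1,0,0,b)$. In those cases Step 1 of Section 5 and (5) give the stated corrections.

**The complexes $\mathcal A_0$ and $\mathcal A_1$.** They are exact in positions $\ge2$, so they resolve $I(m,i,0,0)$ for $i\ge2$. Its character is therefore $\mathsf E(m,i,0,0)$. Moreover
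$$\mathsf E(m,1,0,0)=\operatorname{ch}M(m,1,0,0)-t\,\mathsf E(m,2,0,0),$$
so Theorem 4 gives the formula for $I(m,1,0,0)$.

**The complexes $\mathcal C_0$ and $\mathcal C_1$.** Let $n\ge1$. By Theorem 3(b), the only cohomology of $K_{\ge n+1}$ is the kernel of $\gamma$ on $M(0,0,n+1,m)$. As $K$ is acyclic, this kernel is also the only cohomology of $K/K_{\ge n+1}$, where it lies in degree $n$.

In each depth, $K/K_{\ge n+1}$ has finitely many nonzero columns. Taking Euler characteristics gives, in the grading of Section 4,
$$\mathsf E(0,0,n,m)=\operatorname{ch}I(0,0,n,m)+t^n\operatorname{ch}H^{n+1}(\mathcal C_m).$$
The last term is $t^6$ for $(n,m)=(1,0)$ and zero otherwise. ∎

**Ranks.** The rank of a module over $Z=\mathrm{Sym}(\mathfrak g_{-2})$ is the value at $t=1$ of $(1-t^2)^5$ times its graded dimension. The rank of $U$ is $2^{10}$.

For a polynomial $P$, the series $\sum_k(-t)^kP(n-k)$ is a rational function of $t$. Its value at $t=1$ is the unique polynomial $r(n)$ with $r(n)+r(n-1)=P(n)$. The Hilbert polynomial of $\mathcal F_m$ is
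$$\tfrac1{144}(m+1)(n+1)(n+2)(n+3)(m+n+2)(m+n+3)(m+n+4).$$
So the term $\mathsf E(\lambda)$ attached to $H^j(\mathcal F_m(n))$ contributes the rank
$$(-1)^j\frac{m+1}{18}\Big((z-1)(z-9)(z-13)-4(m+1)^2(7z-27)\Big),\qquad z=(2n+5)(2n+2m+7).$$
With Theorem 5 and $\operatorname{rank}\mathfrak a=8$, this gives the rank of every degenerate irreducible module. For example,
$$\operatorname{rank}I(m,0,0,0)=\tfrac83(m-1)(m+1)^2(m+3)\qquad(m\ge2).$$

The same argument applies to $E(3,6)$, where [KR1] defines the size as one quarter of the rank. For $q\ge1$ it gives
$$\operatorname{size}I(0,q;r;r-\tfrac23q)=2r(2q^2+8q+7)+6q^2+22q+17 .$$
This corrects Theorem 6.2(D) in the arXiv version of [KR1], which has $6q$ in place of $8q$, and the value 74 in place of 79 for $(q,r)=(1,1)$.

## References

[Ba] L. Bagnoli, *Homology of the complexes of finite Verma modules over $CK_6$*, J. Algebra 641 (2024); arXiv:2212.06698.

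[Bo] R. Bott, *Homogeneous vector bundles*, Ann. of Math. 66 (1957), 203–248.

[BKL] C. Boyallian, V. Kac, J. Liberati, *Classification of finite irreducible modules over the Lie conformal superalgebra $CK_6$*, Comm. Math. Phys. 317 (2013), 503–546.

[CC] N. Cantarini, F. Caselli, *Low degree morphisms of $E(5,10)$-generalized Verma modules*, arXiv:1903.11438.

[CCK1] N. Cantarini, F. Caselli, V. Kac, *Classification of degenerate Verma modules for $E(5,10)$*, Comm. Math. Phys. 385 (2021); arXiv:2008.00721.

[CCK2] N. Cantarini, F. Caselli, V. Kac, *Classification of degenerate Verma modules over $E(4,4)$*, arXiv:2603.16507.

[CCK3] N. Cantarini, F. Caselli, V. Kac, *Degenerate Verma modules over the Lie superalgebra $E(3,8)$: a complete classification of singular vectors and morphisms*, arXiv:2611.38751.

[Ce] M. Cederwall, *SL(5) supersymmetry*, arXiv:2107.09037.

[CJPS] M. Cederwall, S. Jonsson, J. Palmkvist, I. Saberi, *Canonical supermultiplets and their Koszul duals*, arXiv:2304.01258.

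[EFS] D. Eisenbud, G. Fløystad, F.-O. Schreyer, *Sheaf cohomology and free resolutions over exterior algebras*, Trans. Amer. Math. Soc. 355 (2003), 4397–4426.

[KR1] V. Kac, A. Rudakov, *Representations of the exceptional Lie superalgebra $E(3,6)$ II: Four series of degenerate modules*, Comm. Math. Phys. 222 (2001); arXiv:math-ph/0012050.

[KR2] V. Kac, A. Rudakov, *Representations of the exceptional Lie superalgebra $E(3,6)$ III: Classification of singular vectors*, arXiv:math-ph/0310045.

[KR3] V. Kac, A. Rudakov, *Complexes of modules over exceptional Lie superalgebras $E(3,8)$ and $E(5,10)$*, Int. Math. Res. Not. (2002); arXiv:math-ph/0112022.

[P] I. Penkov, *Borel–Weil–Bott theory for classical Lie supergroups*, J. Soviet Math. 51 (1990), 2108–2140.

[R] A. Rudakov, *Morphisms of Verma modules over exceptional Lie superalgebra $E(5,10)$*, arXiv:1003.1369.
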